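\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\capa}{cap}
\def\Pr{\mathbf{Pr}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand\flr[1]{\lfloor #1 \rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A uniform phase transition for van Kampen 2-complexes\\ of unbounded size in random groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsai determined the density at which a random group with relators of length at most $\ell$ starts to have a reduced van Kampen 2-complex of one fixed geometric form. We prove that at densities $d<1/2$ the same criterion holds simultaneously for all 2-complexes with $n$ faces and at most $\kappa$ arcs per face, provided that $\kappa\log(n\ell)=o(\ell)$. This range is optimal. The proof combines an isoperimetric inequality for 2-complexes of every size with an existence theorem that has a sharp correction term for 2-complexes of exponential size.

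For planar diagrams we need no condition on $n$ or $\kappa$. This gives a converse, at all sizes, to Ollivier's isoperimetric inequality.

As an application, we compute the density at which the relators fill a whole regular tiling of the hyperbolic plane. For heptagons meeting three at a vertex, it is $(7-\sqrt5)/14$.
\end{abstract}
\tableofcontents

\section{Introduction}

\paragraph{Random groups.}
Fix $m\geq2$ generators $X_m=\{x_1,\dots,x_m\}$ and put $q=2m-1$. The symbol $\log$ denotes the logarithm in base $q$. Let $B_\ell$ be the set of non-empty cyclically reduced words of length at most $\ell$, so that $q^{\ell-1}\leq|B_\ell|\leq2q^\ell$. We work in the permutation invariant density model.

\begin{defi}[\cite{Gro93}, \cite{Tsa22}]
A sequence of random groups at density $d\in[0,1]$ is a sequence $G_\ell(m,d)=\langle X_m|R_\ell\rangle$, where $R_\ell$ is a random subset of $B_\ell$ whose law is invariant under the permutations of $B_\ell$, and $\log_{|B_\ell|}|R_\ell|\to d$ in probability.
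\end{defi}

An event holds \textit{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $\ell\to\infty$. The range of interest is $d<1/2$, since above $1/2$ the group collapses.

The faces of our 2-complexes have boundary length at most $\ell$. We write $|Y|$ for the number of faces of $Y$ and $|Y^{(1)}|$ for its number of edges. The vertices of degree at least $3$ cut the 1-skeleton into \textit{arcs}. Let $a(f)$ be the number of arcs, with multiplicity, in the boundary of a face $f$, and put
\[a(Y)=\sum_f a(f),\qquad \kappa(Y)=\max_f a(f).\]

\paragraph{Isoperimetric inequalities.}
By work of Gromov \cite{Gro93} and Ollivier \cite{Oll04,Oll07}, at density $d<1/2$ a.a.s. all reduced van Kampen diagrams satisfy $|\partial D|\geq(1-2d-\eps)|D|\ell$. One first treats diagrams with boundedly many faces, and then applies a local-to-global principle. In \cite{DJKLMS} the bound in the first step grows with $\ell$, still for planar diagrams.

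Non-planar 2-complexes with boundedly many faces were considered by Odrzyg\'o\'zd\'z \cite{Odr21}, and by Gruber and Mackay \cite{GM18} in the triangular model. The latter allow non-reduced 2-complexes, at the price of a term $\Red(Y)$ recalled in Section \ref{sec iso}. Tsai pointed out that in the density model the arcs have to be controlled too, and proved $|Y^{(1)}|+\Red(Y)\geq(1-d-\eps)|Y|\ell$ when $|Y|$ and $\kappa(Y)$ are bounded \cite[Theorem 1.4]{Tsa22}. Our first result has no boundedness assumption.

\begin{thm}\label{iso}
Let $0\leq d\leq1$ and $\eps>0$. A.a.s. every van Kampen 2-complex $Y$ of $G_\ell(m,d)$ satisfies
\[|Y^{(1)}|+\Red(Y)+12\,a(Y)\log(\ell|Y|)\geq(1-d-\eps)|Y|\ell.\]
\end{thm}

\paragraph{Phase transition for 2-complexes of unbounded size.}
A 2-complex is \textit{fillable} by a presentation if it underlies a reduced van Kampen 2-complex of that presentation. For this it must at least be \textit{labelable}: its edges can be labeled by $X_m^\pm$ so that every face reads a cyclically reduced word. Adapting the notation of \cite{Tsa22} to a single 2-complex, put
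\[\dens Y=\frac{|Y^{(1)}|}{|Y|\ell},\qquad \dens_cY=\min_{Z\leq Y}\dens Z,\]
where $Z$ runs over the sub-2-complexes of $Y$.

The main theorem of \cite{Tsa22}, Theorem 1.5 there, concerns a sequence $(Y_\ell)$ of a fixed \textit{geometric form}. This means that $Y_\ell$ is obtained from one finite 2-complex by cutting each edge $e$ into $\flr{\lambda_e\ell}$ edges. If $Y_\ell$ is fillable by $B_\ell$, the theorem says that its fillability by $G_\ell(m,d)$ has a phase transition at $d=1-\lim\dens_cY_\ell$. To our knowledge this is the most general existence result so far for prescribed 2-complexes. In it, $|Y_\ell|$ and $\kappa(Y_\ell)$ are constant, and the 2-complex is chosen before the relators are drawn. Our main result removes these three restrictions.

\begin{thm}\label{main}
Let $0\leq d<1/2$ and $\eps>0$. A.a.s. the following holds for \textbf{every} 2-complex $Y$ such that
\begin{equation}\label{range}
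\kappa(Y)\log(\ell|Y|)\leq \eps\ell/24.
\end{equation}
\begin{enumerate}[(i)]
\item If $d<1-\dens_cY-\eps$, then $Y$ is not fillable by $G_\ell(m,d)$.
\item If $d>1-\dens_cY+\eps$ and $Y$ is labelable, then $Y$ is fillable by $G_\ell(m,d)$.
\end{enumerate}
\end{thm}

Condition \eqref{range} allows exponentially many faces when $\kappa(Y)$ is bounded, and of the order of $\ell/\log\ell$ arcs per face when $|Y|$ is polynomial in $\ell$. It is optimal up to the constant: assertion (i) is false with $3\ell$ on the right-hand side (Remark \ref{rose}). Assertion (ii) is a case of the following more precise statement.

\begin{thm}\label{exist}
Let $0\leq d<1/2$ and $\eps>0$. A.a.s. every labelable 2-complex $Y$ such that
\begin{equation}\label{hyp}
\dens Z\geq1-d+\eps+\frac{\log|Z|+3\kappa(Y)}{\ell}\qquad\text{for all }Z\leq Y
\end{equation}
is fillable by $G_\ell(m,d)$, with pairwise distinct relators on its faces.
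\end{thm}

The coefficient $1$ of $\log|Z|$ cannot be lowered (Proposition \ref{book}).

\paragraph{Planar diagrams.}
By a \textit{diagram} we mean a finite, planar and simply connected 2-complex. For diagrams all the side conditions disappear.

\begin{thm}\label{planar}
Let $0\leq d<1/2$ and $\eps>0$. A.a.s. the following holds for \textbf{every} diagram $D$, of any size.
\begin{enumerate}[(i)]
\item If $d<1-\dens_cD-\eps$, then $D$ is not fillable by $G_\ell(m,d)$.
\item If $d>1-\dens_cD+\eps$, then $D$ is fillable by $G_\ell(m,d)$.
\end{enumerate}
\end{thm}

Assertion (i) is essentially Ollivier's theorem \cite[Theorem 2]{Oll07}; we include a short derivation in our model. The new part is (ii), which was known for one fixed geometric form \cite[Corollary 1.7]{Tsa22}. It says that, up to $\eps$, the isoperimetric inequality on sub-2-complexes is the only constraint on the shape of a reduced van Kampen diagram. As there is no bound on the size, it also applies to infinite 2-complexes. In Proposition \ref{tiling} we deduce the critical density of every regular tiling of the hyperbolic plane.

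\paragraph{Methods.}
The proof of Theorem \ref{iso} keeps Ollivier's ordering of the relators by multiplicity. Instead of counting 2-complexes, it counts short descriptions of lists of relators, in the spirit of Ziv--Lempel compression \cite{ZL77}.

For existence, we fix the labels near the branch vertices, as in \cite[Lemma 3.7]{Tsa22}. The second moment argument used there is replaced by a high moment estimate, strong enough for a union bound over all 2-complexes, followed by Dobrushin's induction for polymer models \cite{Dob96,SS05}. This fills any part of a 2-complex that has enough free edges relative to the rest, an analogue of the safe extensions of random graph theory \cite{SS88}. In the planar case such parts can be taken of bounded size, by the separator theorem of Lipton and Tarjan \cite{LT80}.

\section{Isoperimetric inequality for 2-complexes of any size}\label{sec iso}

This section is devoted to Theorem \ref{iso}. Throughout the paper, $\ell$ is assumed large in terms of the fixed parameters, never in terms of a 2-complex.

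\paragraph{Van Kampen 2-complexes.}
We use the conventions of \cite{Tsa22}. The boundary $\partial f$ of a face is a cyclically reduced loop with a starting point. Edges and faces are counted without orientation. Unless stated otherwise, a 2-complex is finite and non-empty, and each of its vertices and edges lies on a face. A sub-2-complex $Z\leq Y$ is identified with its non-empty set of faces.

A \textit{van Kampen 2-complex} of $\langle X_m|R\rangle$ has its oriented edges labeled by $X_m^\pm$, with inverse labels on inverse edges, so that each face, suitably oriented, reads a relator of $R$. We fix such an orientation for each face. Let $n(e,r,j)$ be the number of faces that read $r$ and have the oriented edge $e$ in position $j$. The \textit{reduction degree} \cite{GM18} is
\[\Red(Y)=\sum_{e,r,j}\max\{n(e,r,j)-1,0\},\]
and $Y$ is \textit{reduced} if $\Red(Y)=0$.

The \textit{nodes} of a 2-complex are its vertices of degree at least $3$, together with one vertex chosen in each component of the 1-skeleton that is a circle. The arcs are the paths into which the nodes cut the 1-skeleton. Thus $a(f)\geq1$ is the number of visits of the loop $\partial f$ to the nodes. It does not increase when we pass to a sub-2-complex containing $f$.

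Given $\eps>0$, put $\rho=q^{(d-1+\eps/2)\ell}$. The event $Q_\ell=\{|R_\ell|\leq\rho|B_\ell|\}$ holds a.a.s. Conditionally on its size, $R_\ell$ is a uniform subset of $B_\ell$. Hence, for distinct words $r_1,\dots,r_t$ and any $t$,
\begin{equation}\label{inclusion}
\Pr(r_1,\dots,r_t\in R_\ell\mid Q_\ell)\leq\rho^t.
\end{equation}

\subsection{Recipes and their cost}

We describe a word $r_i$ in terms of words $r_1,\dots,r_{i-1}$. Write $r[j]$ for the $j$-th letter of $r$. A \textit{copy instruction} on an interval $J$ of positions of $r_i$ is a triple $(i',b,\pm)$ with $i'\leq i$ and $1\leq b\leq\ell$. It is \textit{obeyed} if, for all $j\in J$,
\[r_i[j]=r_{i'}[j']^{\pm1},\quad\text{where } j'\in\{1,\dots,|r_{i'}|\},\quad j'\equiv b\pm j \pmod{|r_{i'}|},\]
and moreover $j'<j$ in the case $i'=i$.

\begin{defi}
A \textbf{recipe} of index $i$ consists of a length at most $\ell$, a partition of the positions of a word of that length into $a\geq1$ intervals, and, on each interval,
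\begin{itemize}
\item either one copy instruction with $i'<i$ on the whole interval,
\item or two copy instructions with $i'=i$, on a prefix and on a suffix of the interval. The prefix and the suffix may be empty, and may overlap.
\end{itemize}
If $\eta$ positions are covered by no instruction, the \textbf{cost} of the recipe is $\eta+a\log(i\ell^6)$.
\end{defi}

For a list $(r_1,\dots,r_t)$ in $B_\ell$, let $\omega_i$ be the least cost of a recipe of index $i$ obeyed by $r_i$. It depends only on $r_1,\dots,r_i$.

\begin{lem}\label{cost}
A.a.s., for every $t\geq1$, every list of $t$ distinct relators of $R_\ell$ satisfies
\[\omega_1+\dots+\omega_t\geq(1-d-\eps)t\ell.\]
\end{lem}
\begin{proof}
The length of an interval and its instructions can be chosen in at most $\ell\big(2\ell(i-1)+(1+2\ell^2)^2\big)\leq i\ell^6$ ways. So there are at most $(i\ell^6)^a$ recipes with $a$ intervals. Fix $r_1,\dots,r_{i-1}$. Writing $r_i$ from left to right, we see that at most $2q^\eta$ reduced words obey a given recipe, since each covered letter is determined by what precedes it. Therefore
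\[\sum_{r_i\in B_\ell}q^{-\omega_i}\leq\sum_{a=1}^\ell(i\ell^6)^a\cdot2(i\ell^6)^{-a}=2\ell.\]
Summing successively over $r_t,\dots,r_1$, we find that the sum of $q^{-(\omega_1+\dots+\omega_t)}$ over all lists is at most $(2\ell)^t$. So at most $(2\ell)^tq^{(1-d-\eps)t\ell}$ lists of length $t$ violate the inequality. By \eqref{inclusion}, the probability of failure given $Q_\ell$ is at most $\sum_{t\geq1}(2\ell q^{-\eps\ell/2})^t$, which tends to $0$.
\end{proof}

\subsection{Proof of Theorem \ref{iso}}

Assume the conclusion of Lemma \ref{cost}. Let $r_1,\dots,r_k$ be the distinct relators used in $Y$, ordered so that their multiplicities satisfy $\alpha_1\geq\dots\geq\alpha_k$. A \textit{side} is a pair $(f,j)$ formed by a face and a position in its boundary. If $f$ reads $r_i$, the side has \textit{decoration} $(i,j)$. Call it \textit{free} if its decoration is lexicographically minimal among the sides on the same edge, and let $\eta(f)$ be the number of free sides of $f$. Sides with the same decoration on one edge run in the same direction, because no letter is its own inverse. Hence
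\begin{equation}\label{free}
\sum_f\eta(f)\leq|Y^{(1)}|+\Red(Y).
\end{equation}

We claim that if $f$ reads $r_i$, then
\begin{equation}\label{face cost}
\omega_i\leq\eta(f)+2a(f)\log(i\ell^6).
\end{equation}
Cut $\partial f$ at the nodes and at its starting point. This gives at most $2a(f)$ segments. Let $\sigma$ be one of them. Its interior vertices have degree $2$, so every side on an edge of $\sigma$ belongs to a \textit{passage} along $\sigma$, that is, a cyclic subpath of some face boundary equal to $\sigma^{\pm1}$.

If some passage belongs to a face reading $r_{i'}$ with $i'<i$, then no side of the segment is free, and one copy instruction describes all its letters.

Suppose that there is no such passage. Consider a passage of a face $f'$ reading $r_i$, possibly $f'=f$. On each edge of $\sigma$, let $j$ be the position in our segment and $j'$ the position in the passage. Move along $\sigma$ without crossing the starting point of $f'$. If the passage runs in the direction of $\sigma$, then $j'-j$ is constant. Otherwise $j'-j$ decreases by $2$ at each step, and it never equals $0$ or $1$, because $r_i[j']=r_i[j]^{-1}$ and $r_i$ is reduced. In both cases the truth value of $j'<j$ does not change. The edges of $\sigma$ are distinct, so the passage crosses the starting point of $f'$ at most once. Hence the edges where $j'<j$ form a prefix or a suffix of $\sigma$, on which the passage provides a copy instruction. The longest such prefix and the longest such suffix, over all passages, cover exactly the non-free sides of the segment. This proves \eqref{face cost}.

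Sum \eqref{face cost} over the faces, and use \eqref{free} and $i\leq|Y|$. With $\alpha_{k+1}=0$, we get
\begin{align*}
|Y^{(1)}|+\Red(Y)+12\,a(Y)\log(\ell|Y|)&\geq\sum_{i=1}^k\alpha_i\omega_i=\sum_{t=1}^k(\alpha_t-\alpha_{t+1})\sum_{i=1}^t\omega_i\\
&\geq(1-d-\eps)\ell\sum_{t=1}^k(\alpha_t-\alpha_{t+1})t.
\end{align*}
The last sum equals $|Y|$.\qed

\begin{rem}\label{rose}
The error term has the right order. Take any $n\leq q^{\ell/2}$ relators, no two equal or inverse, and put $L=\flr{\frac12\log(n\ell)}$. Cut each relator into at most $\lceil\ell/L\rceil$ blocks of length at most $L$. Form a wedge of circles, one reading each word that occurs as a block, and attach one face for each relator. The result is a reduced van Kampen 2-complex $Y$ with $n$ faces. It satisfies
\[\kappa(Y)\log(n\ell)\leq(\ell/L+1)(2L+2)\leq3\ell,\qquad \dens Y\leq\frac{2Lq^L}{n\ell}\leq\frac{\log(n\ell)}{\sqrt{n\ell}}\to0.\]
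So for every such $n$, Theorem \ref{main} (i) fails if the right-hand side of \eqref{range} is replaced by $3\ell$.
\end{rem}

\section{Phase transition for the existence of large van Kampen 2-complexes}

In this section we prove Theorem \ref{exist} and deduce Theorem \ref{main}. From now on $0\leq d<1/2$.

\paragraph{A counterexample at exponential size.}
We first explain the term $\log|Z|$ in \eqref{hyp}. Let $\lambda,\tau>0$ with $\lambda+\tau<1/2$. Let $Y_\ell$ be the \textit{book} obtained by gluing $n=\lceil q^{\tau\ell}\rceil$ faces of length $\ell$ along their first $L=\flr{\lambda\ell}$ edges. It is labelable, $\kappa(Y_\ell)=2$, and $1-\dens_cY_\ell\to\lambda$. However, its phase transition is not at $\lambda$.

\begin{prop}\label{book}
If $d<\lambda+\tau$, then a.a.s. $Y_\ell$ is not fillable by $G_\ell(m,d)$. If $d>\lambda+\tau$, then a.a.s. it is fillable.
\end{prop}
\begin{proof}
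The second assertion is a case of Theorem \ref{exist}, proved below. A reduced filling gives $n$ distinct words of $R_\ell^\pm$ with a common prefix of length $L$. No two of them are inverse, as they are cyclically reduced and have the same first letter. By \eqref{inclusion}, given $Q_\ell$, this has probability at most
\[2q^L\binom{q^{\ell-L}}{n}(2\rho)^n\leq2q^L\left(\frac{2\mathrm e\rho\, q^{\ell-L}}{n}\right)^n,\]
which tends to $0$ if $d+\eps/2<\lambda+\tau$.
\end{proof}

If $d>0$ and $0<\beta<1$, we can choose $\lambda+\beta\tau<d<\lambda+\tau$. Thus Theorem \ref{exist} is false with $\beta\log|Z|$ in place of $\log|Z|$.

\subsection{Colors, strands and patterns}

Fix $s>0$. A \textit{color} is an integer $c\in\{1,\dots,q^\ell\}$. For each color, let $P_c$ be the random set containing each word of $B_\ell$ with probability
\[\rho_c=q^{(d-1-s)\ell}/c,\]
independently for all words and colors.

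\begin{lem}\label{colors}
The family $(P_c)$ and the set $R_\ell$ can be coupled so that a.a.s. every $P_c$ is contained in $R_\ell$ and, for $c\neq c'$, no word of $P_c$ is a cyclic permutation of a word of $P_{c'}$ or of its inverse.
\end{lem}
\begin{proof}
We have $\sum_c\rho_c=O(\ell q^{(d-1-s)\ell})$. The expected number of forbidden pairs is at most $2\ell|B_\ell|(\sum_c\rho_c)^2$, which tends to $0$ as $d<1/2$.

The union $P$ of the sets $P_c$ is permutation invariant, and a.a.s. $|P|\leq q^{(d-s/2)\ell}$ by Markov's inequality. Draw independently an integer $k$ with the law of $|R_\ell|$. Add or remove uniformly chosen words to turn $P$ into a set of size $k$. This set is permutation invariant, so it has the law of $R_\ell$. It contains $P$ when $k\geq|P|$, which holds a.a.s.
\end{proof}

Fix an orientation of each face. If each face reads a word of the set $P_c$ of its color, and distinct faces sharing an edge have distinct colors, then on the event of Lemma \ref{colors} we have a reduced van Kampen 2-complex of $G_\ell(m,d)$.

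A labeling of the edges is \textit{proper} if all faces read cyclically reduced words. A \textit{strand} is a path with $u\geq1$ edges whose $u+1$ vertices are distinct and of degree $2$. Its \textit{capacity} is $u-1$. A face that meets a strand runs through all of it, and through the adjacent edge at each end. A \textit{system of strands} $\A$ is a set of vertex-disjoint strands, and $\capa(\A)$ is the sum of their capacities. For a set of faces $T$, let $\A(T)$ be the set of strands of $\A$ lying on some face of $T$.

The \textit{standard strands} of a 2-complex are obtained by deleting the first and last edges of each arc of length at least $3$. They form a system, to whose capacity an arc of length $L$ contributes at least $L-3$.

\begin{defi}\label{pattern}
A \textbf{pattern} is a 2-complex $S$ with a proper labeling, a system of strands $\A$, and pairwise distinct colors $c(f)$ on its faces, such that
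\begin{equation}\label{capacity}
\capa(\A(T))\geq\sum_{f\in T}\big((1-d+2s)\ell+\log c(f)\big)\qquad\text{for all }T\leq S.
\end{equation}
A \textbf{relabeling} of $S$ is a proper labeling that agrees with the given one outside the strands.
\end{defi}

Each $T\leq S$ is again a pattern, with the system $\A(T)$. In a uniform random relabeling $x$, the labels of distinct strands are independent, since the strands have no common vertex. A strand with $u$ edges has at least $q^{u-1}$ possible labels: there are $q$ choices for each of its first $u-1$ edges and at least $q-1$ for the last. Let $r_f(x)$ be the word read by $f$. The words read by the faces of $T$ determine the labels on $\A(T)$. So by \eqref{capacity}, for any words $(v_f)_{f\in T}$,
\begin{equation}\label{spread}
\Pr_x\big(r_f(x)=v_f\text{ for all }f\in T\big)\leq q^{-\capa(\A(T))}\leq\prod_{f\in T}\big(q^{-s\ell}\rho_{c(f)}\big).
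\end{equation}

\subsection{Relabeling all patterns at once}

For a face $f$ of a pattern $S$ and a set of faces $T$, put
\[g_f(x)=\frac{\mathbf 1\{r_f(x)\in P_{c(f)}\}}{\rho_{c(f)}}-1,\qquad w(T)=\E_x\prod_{f\in T}g_f(x),\]
with $w(\emptyset)=1$. The number $w(T)$ is a function of the sets $P_c$. By the independence of the strands, it is the same whether we compute it in $S$ or in the pattern $T$.

\begin{lem}\label{moments}
A.a.s. every pattern $T$ satisfies $|w(T)|\leq q^{-s\ell|T|/4}$.
\end{lem}
\begin{proof}
Fix a pattern $T$ with $j$ faces and put $h=\ell^2$. Let $x^1,\dots,x^{2h}$ be independent uniform relabelings, and write $\E_P$ for the expectation over the sets $P_c$. The faces have distinct colors, so
\[\E_P\,w(T)^{2h}=\E_{x^1,\dots,x^{2h}}\prod_{f\in T}\E_P\prod_{i=1}^{2h}g_f(x^i).\]
Let $T_i$ be the set of faces $f$ such that $r_f(x^i)=r_f(x^{i'})$ for some $i'<i$.

If $\xi$ is a Bernoulli variable of parameter $p$, then $g=\xi/p-1$ satisfies $\E g=0$, $\E g^2\leq1/p$ and $|g|\leq1/p$. Hence $|\E g^b|\leq p^{1-b}$ for $b\geq2$. Suppose that the words $r_f(x^1),\dots,r_f(x^{2h})$ take $u$ distinct values, so that $f$ belongs to exactly $2h-u$ of the sets $T_i$. The factor corresponding to $f$ is then at most $\rho_{c(f)}^{-(2h-u)}$ in absolute value. It vanishes unless each value is taken at least twice, which forces $2h-u\geq h$. So the product over $f$ vanishes unless $\sum_i|T_i|\geq hj$, and its absolute value is at most
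\[\prod_{i=1}^{2h}\prod_{f\in T_i}\rho_{c(f)}^{-1}.\]

Reveal $x^1,\dots,x^{2h}$ in order. At step $i$, each face has at most $2h$ earlier words that it could repeat. By \eqref{spread}, a prescribed sequence $(T_1,\dots,T_{2h})$ therefore occurs with probability at most $\prod_i\prod_{f\in T_i}(2hq^{-s\ell}\rho_{c(f)})$. There are at most $2^{2hj}$ sequences, and $2hq^{-s\ell}\leq1$. Thus
\[\E_P\,w(T)^{2h}\leq2^{2hj}(2hq^{-s\ell})^{hj},\]
and Markov's inequality gives
\[\Pr\big(|w(T)|>q^{-s\ell j/4}\big)\leq(8\ell^2q^{-s\ell/2})^{\ell^2j}.\]

It remains to count. Number the edges of $T$ by integers at most $j\ell$. The random variable $w(T)$ is determined by the color and the length of each face and, for each position in each face, the oriented edge there together with its label or the information that it lies on a strand. The colors are distinct, so $j\leq q^\ell$, and the number of possible data is at most
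\[\Big(q^\ell\,\ell\,\big(2j\ell(2m+1)\big)^\ell\Big)^j\leq q^{2\ell^2j}.\]
The probability of failure is at most $\sum_{j\geq1}(8\ell^2q^{2-s\ell/2})^{\ell^2j}$, which tends to $0$.
\end{proof}

\begin{prop}\label{relabel}
A.a.s. every pattern $S$ in which each strand lies on at most $\ell$ faces has a relabeling $x$ with $r_f(x)\in P_{c(f)}$ for all faces $f$.
\end{prop}
\begin{proof}
Assume the conclusion of Lemma \ref{moments}. For a set $U$ of faces of $S$, put
\[\Xi(U)=\E_x\prod_{f\in U}\big(1+g_f(x)\big)=\sum_{T\subseteq U}w(T).\]
It suffices to show that $\Xi(S)>0$.

Join two faces if they share a strand. This graph has maximal degree at most $\Delta=\ell^2$. Let $N[T]$ be the union of $T$ and its neighbors. If $T'$ is disjoint from $N[T]$, then $w(T\cup T')=w(T)w(T')$. Let $f\in U$. Grouping the subsets of $U$ that contain $f$ according to the connected component of $f$, we obtain
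\begin{equation}\label{recursion}
\Xi(U)=\Xi(U\setminus\{f\})+\sum_{\substack{f\in T\subseteq U\\ T\text{ connected}}}w(T)\,\Xi(U\setminus N[T]).
\end{equation}

Put $\beta=(\Delta+1)/(\Delta+2)$. We show by induction on $|U|$, starting from $\Xi(\emptyset)=1$, that $\Xi(U)\geq\beta\,\Xi(U\setminus\{f\})>0$ for all $f\in U$. In \eqref{recursion}, the set $U\setminus N[T]$ is obtained from $U\setminus\{f\}$ by removing at most $(\Delta+1)|T|$ faces. By the induction hypothesis,
\[0<\Xi(U\setminus N[T])\leq\beta^{-(\Delta+1)|T|}\,\Xi(U\setminus\{f\})\leq\mathrm e^{|T|}\,\Xi(U\setminus\{f\}).\]
At most $\Delta^{2j}$ connected sets of size $j$ contain $f$, as one sees by walking around a spanning tree. Hence
\[\frac{\Xi(U)}{\Xi(U\setminus\{f\})}\geq1-\sum_{j\geq1}\big(\mathrm e\Delta^2q^{-s\ell/4}\big)^j\geq1-\frac1{\Delta+2}=\beta.\qedhere\]
\end{proof}

\subsection{Proofs of Theorem \ref{exist} and Theorem \ref{main}}

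The next lemma finds a part of a 2-complex that can be filled last. Let $\A$ be a system of strands in a 2-complex, each lying on some face. For a set of faces $S$, let $\A_S$ be the set of strands of $\A$ that lie on no face outside $S$.

\begin{lem}\label{peel}
Let $U$ be a non-empty set of faces with $\capa(\A_U)\geq\theta|U|$. There is a non-empty $S\subseteq U$ such that $\capa(\A_S(T))\geq\theta|T|$ for all $T\subseteq S$.
\end{lem}
\begin{proof}
Take $S$ minimal among the non-empty subsets of $U$ with $\capa(\A_S)\geq\theta|S|$. Let $\emptyset\neq T\subseteq S$. Then $\capa(\A_{S\setminus T})\leq\theta|S\setminus T|$, by minimality or because $\A_\emptyset=\emptyset$. Since $\A_S(T)=\A_S\setminus\A_{S\setminus T}$, the result follows by subtraction.
\end{proof}

\paragraph{Proof of Theorem \ref{exist}.}
Take $s=\eps/3$ and assume the conclusions of Lemma \ref{colors} and Proposition \ref{relabel}. Let $Y$ be labelable and satisfy \eqref{hyp}. As $\dens Y\leq1$, we have $|Y|\leq q^\ell$. We prove the following by induction on $n$.

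\begin{quote}
For every set $Z$ of $n$ faces of $Y$, there are a proper labeling of $Y$ and a bijection $c:Z\to\{1,\dots,n\}$ such that each $f\in Z$ reads a word of $P_{c(f)}$.
\end{quote}

For $n=0$ this says that $Y$ is labelable. For $Z=Y$ it gives the theorem.

Let $n\geq1$. The sub-2-complex $Z$ is a union of at most $\kappa(Y)n$ arcs of $Y$. So the standard strands of $Y$ contained in $Z$ have total capacity at least $|Z^{(1)}|-3\kappa(Y)n$. Discard those that lie on more than $\ell$ faces of $Z$. Their total length is at most $n$, since the face boundaries of $Z$ have total length at most $n\ell$. By \eqref{hyp}, the remaining system $\A$ satisfies
\[\capa(\A)\geq\big((1-d+3s)\ell+\log n-1\big)n\geq\theta n,\qquad\text{where }\theta=(1-d+2s)\ell+\log n.\]

Apply Lemma \ref{peel} in the 2-complex $Z$, with $U=Z$, to get a set $S$. Apply the induction hypothesis to $Z\setminus S$, and give the remaining colors $n-|S|+1,\dots,n$ to the faces of $S$. With the current labeling and the system $\A_S$, the 2-complex $S$ is a pattern. Relabel it by Proposition \ref{relabel}. The words read by the faces of $Z\setminus S$ do not change, by the definition of $\A_S$. The labeling of $Y$ stays proper: the vertices of the modified strands have degree $2$ in $Y$, and a face of $S$ passes through each of them without cancellation.\qed

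\paragraph{Proof of Theorem \ref{main}.}
Assume the conclusions of Theorems \ref{iso} and \ref{exist} with $\eps/2$ in place of $\eps$. Let $Y$ satisfy \eqref{range}, and let $Z\leq Y$.

If $Y$ is fillable, then so is $Z$. As $a(Z)\leq\kappa(Y)|Z|$, Theorem \ref{iso} gives
\[\dens Z\geq1-d-\frac\eps2-\frac{12\,\kappa(Y)\log(\ell|Y|)}{\ell}\geq1-d-\eps.\]
This proves (i). For (ii), note that $\log|Z|+3\kappa(Y)\leq4\kappa(Y)\log(\ell|Y|)\leq\eps\ell/6$. So $\dens_cY>1-d+\eps$ implies \eqref{hyp} with $\eps/2$.\qed

\section{Phase transitions for planar diagrams and tilings}

In this section, 2-complexes may have \textit{isolated edges}, that is, edges lying on no face. The notation $Z\leq D$ still refers to unions of faces. In a planar 2-complex, each edge occurs at most twice in the face boundaries. Two distinct faces are \textit{adjacent} if they share an edge, and the adjacency graph is planar.

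\subsection{Separators, girth and arcs}

We use the planar separator theorem in the following form.

\begin{thm}[\cite{LT80}]\label{separator}
For every $\gamma>0$ there is $M=M(\gamma)$ such that every planar graph with $n$ vertices has a set of at most $\gamma n$ vertices whose removal leaves components with at most $M$ vertices each.
\end{thm}

When the theorem is applied to the adjacency graph, we call these components \textit{clusters}. Distinct clusters have no edge in common.

\begin{lem}\label{girth}
Let $\delta>0$ and let $D$ be a diagram. If $\dens Z\geq(1+\delta)/2$ for every $Z\leq D$ homeomorphic to a disc, then the 1-skeleton of $D$ has girth at least $\delta\ell$.
\end{lem}
\begin{proof}
A simple cycle bounds a disc $Z\leq D$. The faces of $Z$ cover the edges of the cycle once and the other edges of $Z$ twice. So the cycle has length at least $2|Z^{(1)}|-|Z|\ell\geq\delta|Z|\ell$.
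\end{proof}

\begin{lem}\label{arcs}
Let $W$ be a planar 2-complex with $n$ faces, no isolated vertex, and girth at least $\delta\ell\geq24$. Suppose that both endpoints of each isolated edge have degree at least $3$. Then $W$ has at most $(1+12/\delta)n$ arcs.
\end{lem}
\begin{proof}
Let $V$ and $E$ be the numbers of vertices and edges. All degrees are at least $2$. Each complementary region of the 1-skeleton has a cycle in its boundary, so there are at most $2E/(\delta\ell)$ regions. By Euler's formula, $E-V\leq2E/(\delta\ell)$. The sum $b$ of the degrees that are at least $3$ then satisfies
\[b\leq3\sum_v(\deg v-2)=6(E-V)\leq\frac{12E}{\delta\ell}\leq\frac E2.\]
There are at most $b$ isolated edges, so $E\leq n\ell+b$. Hence $E\leq2n\ell$ and $b\leq24n/\delta$. Each circle component carries a face, so there are at most $b/2+n$ arcs.
\end{proof}

\subsection{Proof of Theorem \ref{planar}}

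\paragraph{Proof of (i).}
We may assume that $\delta=1-2d-2\eps$ is positive. Put $A=1+12/\delta$ and $M=M(\eps/3)$. Assume the conclusion of Theorem \ref{iso} with $\eps/3$, and let $D$ be a reduced van Kampen diagram.

Suppose that $Z\leq D$ has $n$ faces and at most $An$ arcs, so that $a(Z)\leq2An$. Remove at most $\eps n/3$ faces to split $Z$ into clusters of size at most $M$. Summing Theorem \ref{iso} over the clusters gives
\begin{equation}\label{clusters}
|Z^{(1)}|\geq\Big(1-d-\frac\eps3\Big)\Big(1-\frac\eps3\Big)n\ell-24An\log(\ell M)\geq(1-d-\eps)n\ell.
\end{equation}
A disc with $n$ faces has a 1-skeleton of rank $n$, hence at most $3n\leq An$ arcs. So \eqref{clusters} holds for discs, and $D$ has girth at least $\delta\ell$ by Lemma \ref{girth}. By Lemma \ref{arcs}, every $Z\leq D$ then has at most $A|Z|$ arcs. So \eqref{clusters} holds for all $Z$, that is, $\dens_cD\geq1-d-\eps$.\qed

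\paragraph{Proof of (ii).}
Put $s=\eps/4$, $A=1+6/\eps$ and $M=M(s)$, and let $\ell\geq M$. Assume the conclusions of Lemma \ref{colors} and Proposition \ref{relabel}. Let $D$ be a diagram with $\dens_cD>1-d+\eps$. Its girth is at least $2\eps\ell$ by Lemma \ref{girth}.

Let $W$ be any subcomplex of $D$, possibly disconnected or with isolated edges. We show, by induction on its number of edges and faces, that its edges can be labeled and its faces colored by $\{1,\dots,2\ell\}$ so that:
\begin{enumerate}[(a)]
\item two edges of $W$ that are cyclically consecutive on a face \textit{of $D$} do not cancel;
\item each face $f$ of $W$ reads a word of $P_{c(f)}$;
\item adjacent faces of $W$ have distinct colors.
\end{enumerate}
For $W=D$ this is a reduced filling. We ignore isolated vertices, and there is nothing to prove if $W$ has no edge.

\textit{Case 1: some isolated edge $e$ of $W$ has an endpoint of degree at most $2$ in $W$.} Remove $e$ and apply the induction hypothesis. Condition (a) excludes at most one letter for $e$ at this endpoint. It excludes at most two at the other endpoint, since $e$ occurs at most twice in the face boundaries of $D$. As $2m\geq4$, we can label $e$.

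\textit{Case 2: there is no such edge.} Let $n=|W|$. By Lemma \ref{arcs}, $W$ has at most $An$ arcs; in particular $n\geq1$. Let $\A$ be the system of standard strands of $W$. They all lie on faces, because the isolated edges are arcs of length $1$. The faces of $W$ form a sub-2-complex of $D$, so
\[\capa(\A)\geq(1-d+4s)n\ell-3An.\]
Apply Theorem \ref{separator} with $\gamma=s$ to the adjacency graph of $W$. The strands lying on a removed face have total capacity at most $sn\ell$. Every other strand belongs to $\A_U$ for one cluster $U$. Hence
\[\sum_U\capa(\A_U)\geq\big((1-d+3s)\ell-3A\big)n\geq\theta n,\qquad\text{where }\theta=(1-d+2s)\ell+\log(2\ell).\]
So some cluster satisfies $\capa(\A_U)\geq\theta|U|$. Let $S\subseteq U$ be given by Lemma \ref{peel}.

Remove the open faces of $S$ from $W$, keeping all the edges, and apply the induction hypothesis. By (a), the resulting labeling is proper on $S$. Each face has at most $\ell$ adjacent faces, and $|S|\leq M\leq\ell$. So we can give the faces of $S$, one after another, pairwise distinct colors in $\{1,\dots,2\ell\}$ while keeping (c). With the system $\A_S$, the 2-complex $S$ is now a pattern in which each strand lies on at most two faces. Relabel it by Proposition \ref{relabel}.

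The other faces of $W$ keep their words, so (b) holds. The vertices of the modified strands have degree $2$ in $W$, and a face of $S$ passes through each of them without cancellation, so (a) still holds.\qed

\subsection{Regular tilings of the hyperbolic plane}

Let $p,k\geq3$ with $(p-2)(k-2)>4$. Consider the tiling of the hyperbolic plane by regular $p$-gons meeting $k$ at each vertex. Let $H_\ell(p,k)$ be the infinite 2-complex obtained by cutting each side into $\flr{\ell/p}$ edges, with arbitrary starting points on the faces.

For a finite non-empty set $Z$ of tiles, let $b(Z)$ be the number of sides that belong to exactly one tile of $Z$. H\"aggstr\"om, Jonasson and Lyons \cite{HJL02} and Higuchi and Shirai \cite{HS03} computed the edge-isoperimetric constant of the dual graph:
\[\iota(p,k):=\inf_Z\frac{b(Z)}{|Z|}=(p-2)\sqrt{1-\frac4{(p-2)(k-2)}}.\]

\begin{prop}\label{tiling}
Let $0\leq d<1/2$. The fillability of the whole tiling has a phase transition at density
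\[d(p,k)=\frac12-\frac{p-2}{2p}\sqrt{1-\frac4{(p-2)(k-2)}}.\]
\begin{enumerate}[(i)]
\item If $d<d(p,k)$, then a.a.s. $H_\ell(p,k)$ is not fillable by $G_\ell(m,d)$.
\item If $d>d(p,k)$, then a.a.s. $H_\ell(p,k)$ is fillable by $G_\ell(m,d)$.
\end{enumerate}
\end{prop}
\begin{proof}
A finite set $Z$ of tiles has $(p|Z|+b(Z))/2$ sides. Hence
\[\inf_Z\dens Z=\frac{\flr{\ell/p}}{\ell}\cdot\frac{p+\iota(p,k)}2\xrightarrow[\ell\to\infty]{}1-d(p,k).\]
Exhaust $H_\ell(p,k)$ by an increasing sequence of diagrams $D_1\subset D_2\subset\cdots$. Then $\dens_cD_i$ decreases to this infimum. Apply Theorem \ref{planar} with $\eps=|d-d(p,k)|/2$.

In case (i), a.a.s. some $D_i$ is not fillable, so neither is $H_\ell(p,k)$. In case (ii), a.a.s. all the $D_i$ are fillable by the same set $R_\ell$. Each has finitely many reduced fillings, and a reduced filling of $D_{i+1}$ restricts to one of $D_i$. By K\H{o}nig's lemma there is a compatible sequence of fillings, whose union is a reduced filling of $H_\ell(p,k)$.
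\end{proof}

For example, $d(7,3)=(7-\sqrt5)/14\approx0.340$.

\end{document}
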